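\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Density of $4$-critical Graphs\\ with a Given Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-critical} if it is minimal subject to having no $(k-1)$-coloring. Kostochka and Yancey showed that a $4$-critical graph $G$ on $n$ vertices has at least $(5n-2)/3$ edges. In order to characterize the $4$-critical graphs of Ore-degree at most seven, Postle showed that $|E(G)|\ge 1.6n+.2\alpha(D_3(G))-.6$, where $D_3(G)$ is the subgraph induced by the vertices of degree three.

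We prove that $|E(G)|\ge (3n+\alpha(G)-1)/2$. This implies both bounds, places no restriction on the degrees in the independent set, and is best possible. Together with a bound of Kierstead and Rabern, it determines the asymptotic minimum density of $4$-critical graphs for every value of $\alpha(G)/n$. Postle also asked whether a large independent set improves the Kostochka--Yancey bound linearly for general $k$. We show that it does for all $k\ge 10$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $\alpha(G)$ denotes the independence number of $G$. A graph is \emph{$k$-critical} if it has no $(k-1)$-coloring while each of its proper subgraphs has one. Such a graph is $2$-connected and $(k-1)$-edge-connected.

\subsection{Ore's Conjecture and Ore-Degree}

An \emph{Ore-composition} of $G_1$ and $G_2$ is formed by deleting an edge $xy$ of $G_1$, splitting a vertex $z$ of $G_2$ into two vertices of positive degree, and identifying these with $x$ and $y$. The \emph{$k$-Ore graphs} are the graphs built from copies of $K_k$ by this operation. Kostochka and Yancey~\cite{KY1,KY3} showed that they are the sparsest $k$-critical graphs, which settles a conjecture of Ore asymptotically.

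\begin{theorem}[Kostochka and Yancey]\label{KY}
If $k\ge4$ and $G$ is a $k$-critical graph on $n$ vertices, then
$$|E(G)|\ge \Big(\frac k2-\frac1{k-1}\Big)n-\frac{k(k-3)}{2(k-1)},$$
with equality if and only if $G$ is $k$-Ore.
\end{theorem}

For $k=4$ the bound is $(5n-2)/3$; a short proof appears in~\cite{KY2}. Postle~\cite{Postle} showed that every $4$-critical graph of \emph{Ore-degree} at most seven, meaning that $d(u)+d(v)\le7$ for all edges $uv$, is $4$-Ore. He deduced this from the following theorem.

\begin{theorem}[Postle]\label{Postle}
If $G$ is a $4$-critical graph on $n$ vertices, then $|E(G)|\ge 1.6n+.2\alpha(D_3(G))-.6$. If $G$ is not $4$-Ore, then $-.6$ may be replaced by $-.4$.
\end{theorem}

For very large independent sets, a bound of Kierstead and Rabern~\cite{KR} is stronger.

\begin{theorem}[Kierstead and Rabern]\label{KR}
If $I$ is an independent set in a $k$-critical graph $G$ on $n$ vertices, then $2|E(G)|\ge (k-2)n+\sum_{v\in I}d(v)+1$.
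\end{theorem}

\subsection{Density and Independence Number}

Our main result is the optimal form of Theorem~\ref{Postle}.

\begin{theorem}\label{Main}
If $G$ is a $4$-critical graph on $n$ vertices, then
$$|E(G)|\ge\frac{3n+\alpha(G)-1}{2}=\frac{5n-2}{3}+\frac12\Big(\alpha(G)-\frac{n-1}{3}\Big).$$
\end{theorem}

Since $G-v$ is $3$-colorable, $\alpha(G)\ge(n-1)/3$. So Theorem~\ref{Main} contains the bound $(5n-2)/3$. Written in the second form, Postle's bound has $1/5$ in place of $1/2$, and $\alpha(D_3(G))$ in place of $\alpha(G)$. Both statements of Theorem~\ref{Postle} follow by adding $2/5$ of Theorem~\ref{Main} to $3/5$ of Theorem~\ref{KY}.

Theorem~\ref{Main} is the missing piece in determining the minimum density for all values of $\alpha(G)/n$. Let
$$f(x)=\max\Big\{\frac{3+x}{2},\ 1+\frac{3x}{2},\ 3x\Big\}.$$
The three terms attain the maximum on $[\frac13,\frac12]$, $[\frac12,\frac23]$ and $[\frac23,1]$ respectively.

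\begin{theorem}\label{Curve}
Every $4$-critical graph $G$ on $n$ vertices has at least $f(\alpha(G)/n)\,n-\frac12$ edges. For every $x\in[\frac13,1]$ there is a sequence of $4$-critical graphs with $n\to\infty$ along which $\alpha(G)/n$ and $\alpha(D_3(G))/n$ tend to $x$, and $|E(G)|/n$ tends to $f(x)$.
\end{theorem}

For general $k$, Theorem~\ref{KR} improves Theorem~\ref{KY} linearly once $\alpha(G)/n$ exceeds $2(k-2)/(k-1)^2$. Postle~\cite[Section 8]{Postle} asked whether, for independent sets of vertices of degree $k-1$, a linear improvement begins already at $1/(k-1)$. We show that it does when $k\ge10$, for arbitrary independent sets.

\begin{theorem}\label{Large}
If $k\ge10$ and $G$ is a $k$-critical graph on $n$ vertices, then
$$|E(G)|\ge \Big(\frac k2-\frac1{k-1}\Big)n-\frac{k(k-3)}{2(k-1)}+\frac{1}{2(k-1)^2}\Big(\alpha(G)-\frac{n-1}{k-1}\Big).$$
\end{theorem}

We use the potential method of Kostochka and Yancey, with an independent set added to the potential as in~\cite{Postle}. At the optimal coefficient the usual reductions can be blocked by certain \emph{tight} sets, which need not come from Ore graphs. We do not classify these sets. We show instead that they admit very few recolorings. This strengthens a counting inequality of Kierstead--Rabern type by exactly the amount that the discharging requires. The proof of Theorem~\ref{Main} uses none of the theorems above.

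\subsection{Organization of the Paper}

In Section 2, we prove a lemma on extending precolorings. In Section 3, we introduce the potential and derive local properties of a minimum counterexample. In Section 4, we study its tight sets, and in Section 5 we prove Theorem~\ref{Main} by discharging. Section 6 contains the constructions for Theorem~\ref{Curve}. We prove Theorem~\ref{Large} in Section 7 and give open questions in Section 8.

Before Section 7, a \emph{coloring} is a proper $3$-coloring. For a vertex set $R$, we let $e(R)$ be the number of edges inside $R$. The \emph{boundary} $\partial R$ consists of the vertices of $R$ with a neighbor outside $R$. For disjoint sets $R$ and $R'$, we let $e(R,R')$ be the number of edges between them.

\section{Capacity and Precoloring Extension}

\begin{definition}
Let $A$ be an independent set of vertices of degree three in a graph $H$. The \emph{capacity} of a vertex $u\notin A$ is $c(u)=\max\{0,2-|N(u)\sm A|\}$, and $c(S)=\sum_{u\in S}c(u)$.

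A \emph{configuration} $(H,A,S,\phi)$ consists of $H$ and $A$, a set $S\subseteq V(H)\sm A$ of vertices of positive capacity, and a coloring $\phi$ of $H-A-S$. A vertex of $A$ is \emph{active} if no two of its neighbors have the same color under $\phi$. For $T\subseteq S$, let $m(T)$ be the number of active vertices with no neighbor in $S\sm T$.

Two colorings \emph{differ by a shift on $B$} if they disagree somewhere on $B$, and there are colors $i,j$ such that each vertex of $B$ where they disagree has color $i$ in the first and color $j$ in the second.
\end{definition}

Part (a) of the next lemma is essentially a special case of the kernel argument of~\cite{KY1,KR}. We will need part (b) for tight sets.

\begin{lemma}\label{Extend}
Let $(H,A,S,\phi)$ be a configuration with $m(T)\le c(T)$ for all $T\subseteq S$.
\begin{enumerate}
\item[(a)] The coloring $\phi$ extends to $H$.
\item[(b)] If $m(T)<c(T)$ for all nonempty $T\subseteq S$, and $\emptyset\ne B\subseteq S$, then $\phi$ has two extensions to $H$ that differ by a shift on $B$.
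\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts by induction on $|A|+|S|$. The \emph{restriction} to $T\subseteq S$ is obtained by deleting $S\sm T$ and its neighbors in $A$. This lowers no capacity and does not change $m$ on subsets of $T$. If we extend $\phi$ to the restriction and keep the colors on $T$, we obtain a \emph{residual} configuration $(H,A,S\sm T,\phi')$. The vertices counted by $m(T)$ are no longer active in it, so its function $m'$ satisfies
\begin{equation}\label{res}
m'(U)\le m(T\cup U)-m(T)\qquad\text{for } U\subseteq S\sm T.
\end{equation}

\emph{Case 1: some active vertex $z$ has two colored neighbors and a neighbor $u\in S$ of capacity two.} Color $z$ and remove it from $A$. For the sets $T$ containing $u$, both $m(T)$ and $c(T)$ drop by one. For the other sets they are unchanged. So induction applies.

\emph{Case 2: some $u\in S$ of capacity one has an active neighbor $z$ such that a color $i$ appears on $N(z)$ but not on $N(u)$.}

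We first prove (a). If $m(T)=c(T)$ for some $\emptyset\ne T\subsetneq S$, apply induction to the restriction to $T$ and then, by \eqref{res}, to the residual configuration. Otherwise color $u$ with $i$. For $U\subsetneq S-u$ the new value of $m(U)$ is at most $m(U+u)\le c(U)$. The same bound $c(U)$ holds for $U=S-u$, since $z$ is no longer active. So induction applies.

For (b), let $T\subseteq S$ be maximal such that $u\in T$, $m(T)=c(T)-1$, and $z$ has a neighbor in $S\sm T$. The set $\{u\}$ has these properties because $m(\{u\})=0$. If $B\subseteq T$, apply (b) to the restriction to $T$ and then, by \eqref{res}, apply (a) to both residual configurations.

So suppose $B\not\subseteq T$. Color $u$ with $i$. As $m(U+u)\le c(U)$ for $U\subseteq T-u$, this extends to the restriction to $T$ by (a). We claim that the residual configuration has $m'(U)<c(U)$ for all nonempty $U\subseteq S\sm T$. If $m(T\cup U)$ counts $z$, then \eqref{res} is strict, as $z$ is no longer active and is not counted by $m(T)$. Otherwise $m(T\cup U)\le c(T\cup U)-2$ by the maximality of $T$. This proves the claim, and we apply (b) with $B\sm T$.

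\emph{Case 3: neither case applies.} As $m(\emptyset)=0$, every active vertex $z$ now has at most one colored neighbor. If that neighbor has color $i$, then every neighbor of $z$ in $S$ of capacity one also has a neighbor of color $i$. Note that the edges of $H[S]$ form a matching whose ends have no colored neighbors.

Let $P$ consist of one end of each edge of $H[S]$, together with the vertices of $S$ that have a neighbor of color $1$. Let $Q$ consist of the vertices of $S$ that have capacity two or a neighbor of color $3$. Then $P\cap Q=\emptyset$. For (b), we name the colors and choose the ends so that $B$ meets $P\cup Q$.

Color $P$ with $2$ and $S\sm P$ with $1$. From this coloring obtain a second by recoloring $P$ with $3$, and a third by instead recoloring $Q$ with $2$. All three are colorings of $H-A$, and in each of them an active vertex $z$ sees at most two colors. This is clear if $z$ has no precolored neighbor or has one of color $1$. If it has one of color $2$, then it has no neighbor in $P$. If it has one of color $3$, then its other neighbors lie in $Q$. Hence all three colorings extend to $H$, which gives (a) and (b).
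\end{proof}

\begin{corollary}\label{Hall}
Let $A$ be an independent set of vertices of degree three in $H$.
\begin{enumerate}
\item[(a)] If $H$ is $4$-critical, then $c(S)\le|N(S)\cap A|$ for all $S\subseteq V(H)\sm A$.
\item[(b)] Suppose $H$ is $3$-colorable, $S\subseteq V(H)\sm A$ is minimal with $c(S)>|N(S)\cap A|$, and $\emptyset\ne B\subseteq S$. Then $H$ has two colorings that agree outside $A\cup S$ and differ by a shift on $B$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $S$ be minimal with $c(S)>|N(S)\cap A|$. Its vertices have positive capacity. In both parts $H-S$ has a coloring; let $\phi$ be its restriction to $H-A-S$. Then $m(\emptyset)=0$, and for nonempty $T\subseteq S$,
$$m(T)\le|N(S)\cap A|-|N(S\sm T)\cap A|<c(S)-c(S\sm T)=c(T).$$
Lemma~\ref{Extend} now gives a contradiction in (a) and the required colorings in (b).
\end{proof}

\section{Properties of a Minimum Counterexample}

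\subsection{Potential and Critical Extensions}

\begin{definition}
In a graph with a specified independent set $I$, the \emph{potential} of a vertex set $R$ is
$$p(R)=3|R|+|R\cap I|-2e(R).$$
The potential of the graph is that of its vertex set.
\end{definition}

Theorem~\ref{Main} says that every $4$-critical graph has potential at most $1$. Note that
\begin{equation}\label{sub}
p(R\cup R')+p(R\cap R')=p(R)+p(R')-2e(R\sm R',R'\sm R).
\end{equation}
Until the end of Section 5, let $(G,I)$ be a counterexample with the fewest vertices, and let $V=V(G)$. Thus $p(V)\ge2$ and $G\ne K_4$.

We use a variant of the critical extensions of~\cite{KY1,Postle}. A \emph{replacement} for $R\subsetneq V$ consists of a $3$-colorable graph $F$ with fewer than $|R|$ vertices, an independent set $J$ of $F$, and a map $g:\partial R\to V(F)$ with $g^{-1}(J)\subseteq I$. We require that $\psi\circ g$ extends to a coloring of $G[R]$ for every coloring $\psi$ of $F$. For example, when $|R|\ge4$, each coloring of $G[R]$ gives a replacement with $F=K_3$ and $J=\emptyset$.

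Given a replacement, take the disjoint union of $F$ and $G-R$, and join $g(r)$ to $v$ for each edge $rv$ with $r\in R$ and $v\notin R$. This graph has no coloring, and $J\cup(I\sm R)$ is independent in it. A $4$-critical subgraph $W$ of it meets both $F$ and $V\sm R$, and has potential at most $1$ by minimality. Put $X=V(W)\cap V(F)$ and $R'=R\cup(V(W)\sm X)$. Then
\begin{equation}\label{ext}
p(R')\le p(R)+1-p_F(X)-2\ell.
\end{equation}
Here $p_F$ is the potential in $(F,J)$, and $\ell\ge0$ is the number of edges of $G[R']$ with an end outside $R$ minus the number of edges of $W$ with an end outside $X$.

\begin{lemma}\label{Gap}
Let $\emptyset\ne R\subsetneq V$. Then $p(R)\ge3$. If $|R|\le3$ and $R$ is not a clique, then $p(R)\ge5$. If $|R|\ge4$, then $p(R)\ge p(V)+2\ge4$.
\end{lemma}
\begin{proof}
Sets of at most three vertices are checked directly. If $|R|\ge4$, then \eqref{ext} with $F=K_3$ gives $R'\supsetneq R$ with $p(R')\le p(R)-2$. Repeat until $V$ is reached.
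\end{proof}

\begin{definition}
A set $R\subsetneq V$ is \emph{tight} if it is not a clique and $p(R)=4$.
\end{definition}

By Lemma~\ref{Gap}, a tight set has at least four vertices, and if one exists then $p(V)=2$.

\begin{lemma}\label{Rigid}
Let $R$ be tight and let $\phi$ be a coloring of $G[R]$.
\begin{enumerate}
\item[(a)] No vertex outside $R$ has two neighbors in $R$ of the same color.
\item[(b)] The set $\partial R$ receives one or three colors. If it receives one, then $\partial R\not\subseteq I$.
\item[(c)] If $|R|\ge5$ and two colorings of $G[R]$ differ by a shift on $\partial R$, then they disagree at every vertex of $\partial R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a replacement in which every nonempty subset of $V(F)$ has potential at least $3$. By \eqref{ext} and Lemma~\ref{Gap}, we have $R'=V$, $\ell=0$ and $p_F(X)=3$. Hence $g(\partial R)\subseteq X$, and no vertex outside $R$ has two neighbors with the same image under $g$.

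Taking $F=K_3$ proves (a). If $\partial R$ receives two colors, take $F=K_2$ and $J=\emptyset$. If it receives one color and lies in $I$, take $F=K_1$ and $J=V(F)$. In both cases $p_F(X)=4$, a contradiction. This proves (b).

For (c), let the shift be from color $1$ to color $2$. Let $F$ be a triangle $x_1x_2x_3$ with a pendant edge $x_3x$, and let $J=\emptyset$. Map the vertices of $\partial R$ where the colorings disagree to $x$, and map any other vertex of $\partial R$ of color $i$ to $x_i$. This is a replacement, and $x\in X$. The only set of potential $3$ containing $x$ is $\{x\}$, so $g(\partial R)=\{x\}$.
\end{proof}

\subsection{Reducible Configurations}

When two vertices are identified, the \emph{preimage} of a subgraph $W$ of the new graph is the set of vertices of $G$ that are mapped to $V(W)$.

\begin{lemma}\label{Pair}
Let $x,y$ be distinct vertices of a set $U\subsetneq V$.
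\begin{enumerate}
\item[(a)] If $x$ and $y$ have the same color in every coloring of $G[U]$, then $x,y\in I$ and some tight subset of $U$ contains both.
\item[(b)] If $x,y\notin I$ are nonadjacent and have different colors in every coloring of $G[U]$, then some tight subset of $U$ contains both.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the graph $G[U]+xy$ has a $4$-critical subgraph, which contains $xy$. Its vertex set $R$ has $p(R)\le1+2$ unless $x,y\in I$. In that case we drop $y$ from the independent set and obtain $p(R)\le4$. Now apply Lemma~\ref{Gap}.

In (b), identify $x$ and $y$ in $G[U]$. The result has a $4$-critical subgraph, which contains the new vertex. Its preimage has potential at most $1+3$.
\end{proof}

\begin{lemma}\label{C4}
$G$ has no $4$-cycle.
\end{lemma}
\begin{proof}
Let $xuyv$ be a $4$-cycle. If no two opposite vertices lie in $I$, then the cycle has at most one vertex in $I$, and it is induced by Lemma~\ref{Pair}(a). So we may assume that either $x,y\in I$, or the cycle is induced and $x,y,u\notin I$.

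Identify $x$ and $y$, placing the new vertex in the independent set in the first case. The result has a $4$-critical subgraph containing the new vertex. Its preimage $R$ satisfies
$$p(R)\le1+p(\{x\})-2|R\cap\{u,v\}|.$$
Adding a vertex of $\{u,v\}\sm R$ does not raise the potential, and lowers it if that vertex is not in $I$. In both cases $p(R\cup\{u,v\})\le3$, so $R\cup\{u,v\}=V$ by Lemma~\ref{Gap}.

As $G$ has minimum degree at least three, adding the $j$ vertices of $V\sm R$ in fact lowers the potential by at least $2j$. (If $j=2$ and $uv\in E(G)$, then $u,v\notin I$ and they meet at least five edges.) Thus $p(V)\le1+p(\{x\})-4\le1$, a contradiction.
\end{proof}

\begin{lemma}\label{Tri}
If $v\in I$ has degree three and $vuu'$ is a triangle, then $d(u),d(u')\ge4$.
\end{lemma}
\begin{proof}
Suppose $d(u)=3$. Let $y$ and $w$ be the third neighbors of $v$ and $u$ respectively. They are distinct by Lemma~\ref{C4}. Any coloring of $G-u-v$ in which $y$ and $w$ differ extends to $G$. So $y\in I$ by Lemma~\ref{Pair}(a), although $y$ is adjacent to $v$.
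\end{proof}

\begin{definition}
Let $z\in I$ have degree three, with neighbors $y,a,b$. Then $z$ \emph{points to $y$ through a triangle} if $ab\in E(G)$. It \emph{points to $y$ through a tight set $R$} if $ab\notin E(G)$, $a,b\in R$ and $y,z\notin R$. In either case $z$ \emph{points to} $y$.
\end{definition}

\begin{lemma}\label{Point}
Let $z\in I$ have degree three, and let $u$ be a neighbor of $z$. Then $z$ points to $u$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d(u)=3$;
\item[(b)] $d(u)=4$, and $u$ lies in a triangle with a vertex $v\in I-z$ of degree three.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N(z)=\{u,a,b\}$, where we may assume $ab\notin E(G)$. In (a), a coloring of $G-z-u$ in which $a$ and $b$ agree extends first to $u$ and then to $z$. So Lemma~\ref{Pair}(b) applies.

In (b), let $N(u)=\{v,u',z,w\}$ and $N(v)=\{u,u',y\}$. By Lemma~\ref{C4}, $y\ne w$ and $y,u'\notin\{a,b\}$. Delete $u$, $v$ and $z$, identify $a$ and $b$, and add the edge $yw$ if it is absent. What remains of $I$ is independent, since $a,b,y\notin I$. A coloring of this graph would extend to $u$ and $v$, and then to $z$. So it has a $4$-critical subgraph $W$; let $P$ be the preimage of $W$.

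If $W$ uses no added edge, then it contains the new vertex and $p(P)\le4$, so $z$ points to $u$ through $P$. If $W$ uses the added edge but not the new vertex, then $p(P)\le3$, contrary to Lemma~\ref{Gap}. So we may assume that $a,b,y,w\in P$ and $p(P)\le1+3+2=6$.

Let $R=P\cup\{u,u',v,z\}$. Eight edges meet $\{u,v,z\}$. If $u'\in P$, then $p(R)\le6+11-16=1$, which is impossible. Hence $p(R)\le6+14-16-2j=4-2j$, where $j$ is the number of neighbors of $u'$ in $P$. If $j\ge1$, then $R=V$ by Lemma~\ref{Gap}. But then $j=d(u')-2\ge2$ by Lemma~\ref{Tri}, and $p(V)\le0$. So $j=0$. Therefore $u'\in\partial R$ and $R$ is tight.

By Lemma~\ref{Pair}(a), $G[R]$ has a coloring in which $u'$ and $y$ differ. In it $u$ and $y$ agree, so we may exchange the colors of $v$ and $u'$. The only vertex of $\partial R$ that changes color is $u'$. By Lemma~\ref{Rigid}(c), $\partial R=\{u'\}$. So $u'$ is a cutvertex of $G$, a contradiction.
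\end{proof}

\section{Tight Sets}

Let $R_0$ be a largest tight set with $|V\sm R_0|\ge2$. If there is no such set, let $R_0=\emptyset$. We will discharge only within $O=V\sm R_0$.

\begin{lemma}\label{Cut}
If $R_0\ne\emptyset$, then each vertex of $O$ has at most one neighbor in $R_0$, and $e(R_0,O)\ge5$.
\end{lemma}
\begin{proof}
If $v\in O$ has two neighbors in $R_0$, then $R_0+v$ is tight, so $|O|=2$. Then $p(V)\le4+7-10$ if the two vertices of $O$ are adjacent, and $p(V)\le4+8-12$ if they are not. Both are impossible.

Suppose the edges from $R_0$ to $O$ are $r_1z_1,\dots,r_sz_s$, where $s\le4$. The vertices $z_i\in O$ are distinct. If $\partial R_0$ were monochromatic in every coloring of $G[R_0]$, then it would lie in $I$ by Lemma~\ref{Pair}(a), since $|\partial R_0|\ge2$. So by Lemma~\ref{Rigid}(b), some coloring uses three colors on $\partial R_0$. We may assume that $r_1$ has color $1$, $r_2$ has color $2$, and the other $r_i$ have color $3$.

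Take any coloring of $G[O]$, and permute its colors so that no $z_i$ with $i\ge3$ has color $3$. If $z_1$ and $z_2$ differ, then after possibly exchanging colors $1$ and $2$ on $O$ we obtain a coloring of $G$. So $z_1$ and $z_2$ always agree. By Lemma~\ref{Pair}(a), they lie in $I$ and in a tight set $R\subseteq O$.

Now $p(R\cup R_0)\le4$, so $|O\sm R|\le1$ by the choice of $R_0$. A vertex of $O\sm R$ has at least two neighbors in $R$, so $O$ is tight. From $2=p(V)=8-2s$ we get $s=3$. By symmetry, $z_1,z_2,z_3$ all lie in $I$ and agree in every coloring of $G[O]$. This contradicts Lemma~\ref{Rigid}(b) for $O$.
\end{proof}

Call a tight set \emph{inner} if it meets $O$ and misses some vertex of $O\sm I$.

\begin{lemma}\label{Uncross}
If $R$ and $R'$ are inner, then $p(R\cap R')\le4$.
\end{lemma}
\begin{proof}
This follows from \eqref{sub} and Lemma~\ref{Gap} unless $R\cup R'=V$ and no edge joins $R\sm R'$ to $R'\sm R$. Suppose this is the case.

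As $p(V-y)\ge5$ for $y\notin I$, every inner set misses at least two vertices. So $R_0\ne\emptyset$, and $R\cup R_0$ is not tight by the choice of $R_0$. Hence $p(R\cup R_0)\ge5$. By \eqref{sub} and Lemma~\ref{Gap}, $p(R\cap R_0)\in\{0,3\}$, and the same holds for $R'$. By \eqref{sub} again,
$$4=p(R_0)=p(R\cap R_0)+p(R'\cap R_0)-p(R\cap R'\cap R_0).$$
The right side is a multiple of $3$ if $R\cap R'\cap R_0=\emptyset$, and is at most $3$ otherwise. This is a contradiction.
\end{proof}

Let $A$ be the set of vertices of degree three in $I\cap O$, and let $c$ denote capacity in $G$ with respect to $A$. Let $Y$ be the set of $y\in O\sm I$ to which at least $c(y)+1$ vertices of $A$ point through tight sets. Corollary~\ref{Hall}(a) gives $c(O\sm I)\le|A|$. We now gain one unit for each vertex of $Y$.

\begin{lemma}\label{Count}
$c(O\sm I)\le|A|-|Y|$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of vertices of $A$ that point through a tight set to a vertex of $Y$. Every tight set arising in this way is inner, by Lemma~\ref{Cut}.

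Suppose $z\in Z$ points to distinct vertices of $Y$ through tight sets $R$ and $R'$. Then $R+z$ and $R'+z$ are also inner, and $z$ has exactly one neighbor in $R\cap R'$. So their intersection has potential $p(R\cap R')+2\ge5$, contrary to Lemma~\ref{Uncross}. Hence $|Z|\ge c(Y)+|Y|$.

For $z\in Z$, let $R_z$ be a minimal tight set through which $z$ points to a vertex of $Y$. We claim the following.
\begin{enumerate}
\item[(i)] Every vertex of $A\cap R_z$ has all its neighbors in $R_z$.
\item[(ii)] If $z'\in Z$ and $z\in R_{z'}$, then $R_z\subsetneq R_{z'}$.
\item[(iii)] $c(S)\le|N(S)\cap A\cap R_z|$ for every $S\subseteq R_z\sm A$.
\end{enumerate}
Let $a,b$ be the neighbors of $z$ in $R_z$. Deleting a vertex of $A$ with at most two neighbors in $R_z$ does not raise the potential. So (i) follows from minimality. In (ii), we have $a,b\in R_{z'}$ by (i). Thus $R_z\cap R_{z'}$ is not a clique, and it is tight by Lemma~\ref{Uncross}. By minimality, $R_z\subseteq R_{z'}-z$.

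Suppose (iii) fails. Let $c'\ge c$ denote capacity in $G[R_z]$ with respect to $A\cap R_z$, whose vertices have degree three in $G[R_z]$ by (i). Let $S$ be minimal with $c'(S)>|N(S)\cap A\cap R_z|$. Then $S$ meets $\partial R_z$, as otherwise it would violate Corollary~\ref{Hall}(a) in $G$. By (i) and Corollary~\ref{Hall}(b) with $B=S\cap\partial R_z$, two colorings of $G[R_z]$ differ by a shift on $\partial R_z$.

By Lemma~\ref{Rigid}(a), $a$ and $b$ have different colors in every coloring of $G[R_z]$. As they are nonadjacent, this forces $|R_z|\ge5$. It also shows that they cannot both change color in a shift. Since $a,b\in\partial R_z$, this contradicts Lemma~\ref{Rigid}(c) and proves (iii).

List $Z$ as $z_1,\dots,z_t$ so that the sets $R_j=R_{z_j}$ have nondecreasing size, and put $R_{t+1}=V$. For $1\le j\le t+1$, let $S_j$ be the set of vertices of $O\sm(I\cup Y)$ that lie in $R_j$ but in none of $R_1,\dots,R_{j-1}$. Let $A_j=N(S_j)\cap A\cap R_j$. By (iii) and Corollary~\ref{Hall}(a), $c(S_j)\le|A_j|$. By (i), the sets $A_j$ are pairwise disjoint. They also avoid $Z$: if $z_i\in R_j$, then $i<j$ by (ii), and $N(z_i)\subseteq R_i\cup Y$ misses $S_j$. Therefore
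$$c(O\sm I)\le c(Y)+|A|-|Z|\le|A|-|Y|.\qedhere$$
\end{proof}

\section{Proof of the Main Result}

For $u\in O\sm I$, let $h(u)=|N(u)\sm A|$ and $d_0(u)=|N(u)\cap R_0|$. Give $u$ the charge
\begin{align*}
ch(u)&=2(d(u)-3)+c(u)+d_0(u)-|N(u)\cap A|\\
&=d(u)-4+\max\{0,h(u)-2\}+d_0(u).
\end{align*}
We apply two rules.

\medskip
\emph{Rule 1: Each vertex of $Y$ is given one additional unit of charge.}

\emph{Rule 2: If $z\in A$ points to $y\in O$ through a triangle $zab$, then the vertices of $\{a,b\}\cap O$ send $y$ a total of one unit, in equal shares.}
\medskip

In Rule 2, the set $\{a,b\}\cap O$ is nonempty by Lemma~\ref{Cut}. Note that if at least $c(u)+1$ vertices of $A$ point to $u$, then $u$ receives at least one unit by one of the rules.

\begin{claim}
Every $u\in O\sm I$ has nonnegative final charge.
\end{claim}
\begin{proof}
Let $\tau$ be the number of triangles containing $u$ and a vertex of $A$. These are edge-disjoint by Lemma~\ref{C4}. So $\tau\le\lfloor d(u)/2\rfloor$, and $u$ sends at most $(\tau+d_0(u))/2$. This is at most $ch(u)$ if $d(u)\ge5$, or if $d(u)=4$ and $\tau=0$.

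Otherwise either $d(u)=4$ and $\tau\in\{1,2\}$, or $d(u)=3$, in which case $\tau=0$ by Lemma~\ref{Tri}. In both cases it suffices that $h(u)\ge3$ or that $u$ receives a unit. If $h(u)\le2$, then by Lemma~\ref{Point} at least $3-h(u)=c(u)+1$ vertices of $A$ point to $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $s=e(R_0,O)$. There are $3|A|-e(A,R_0)$ edges from $A$ to $O\sm I$. By the claim and Lemma~\ref{Count},
$$0\le|Y|+\sum_{u\in O\sm I}ch(u)\le2\sum_{u\in O\sm I}(d(u)-3)-2|A|+s.$$
The vertices of $(I\cap O)\sm A$ have degree at least four. Hence
$$p(R_0)-p(V)=\sum_{u\in O}(d(u)-3)-|I\cap O|+s\ge\frac s2.$$
If $R_0=\emptyset$, this says $p(V)\le0$, a contradiction. Otherwise the left side equals $2$, so $s\le4$, contrary to Lemma~\ref{Cut}.
\end{proof}

\section{Extremal Constructions}

Let $I$ be an independent set of vertices of degree three in a $4$-critical graph $G$, and let $v\in I$ have neighbors $r_1,r_2,r_3$. Each operation below first deletes $v$.
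\begin{enumerate}
\item Add a vertex $v'$, a triangle $t_1t_2t_3$, and the edges $v'r_1$, $v'r_2$, $v't_1$, $t_2r_3$, $t_3r_3$. Put $v'$ and $t_2$ in $I$.
\item Add an edge $st$ and, for each $i$, a vertex $v_i\in I$ adjacent to $s$, $t$ and $r_i$.
\item Add a vertex $s$ and, for each $i$, a vertex $v_i\in I$ adjacent to $s$ and to both $r_j$ with $j\ne i$.
\end{enumerate}
The first is an Ore-composition. The second is a vertex splitting in the spirit of Simonovits~\cite{Sim}, and it makes sense for any vertex $v$, of any degree.

\begin{lemma}
Each operation produces a $4$-critical graph.
\end{lemma}
\begin{proof}
In each case, a coloring of $G-v$ extends to the new vertices exactly when some color is missing from $N(v)$. So the new graph has no coloring, and it has one after any old edge is deleted.

Now delete a new edge. In Operations 1 and 3, the new vertices have degree three and induce a connected graph, so any coloring of $G-v$ extends greedily. In Operation 2, if $st$ is deleted, color $G-v$ and give $s$ and $t$ the same color. If an edge at $v_i$ is deleted, take a coloring of $G-vr_i$, give the color of $v$ to each $v_j$ with $j\ne i$, and color $s$, $t$ and $v_i$ in this order.
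\end{proof}

\begin{proof}[Proof of Theorem~\ref{Curve}]
The three lower bounds come from Theorem~\ref{Main}, Theorem~\ref{KR} and the minimum degree. As $f$ is strictly increasing, it remains to find graphs with $|I|/n\to x$ and $|E(G)|/n\to f(x)$, where $I$ is an independent set of vertices of degree three.

The operations increase $(n,|E(G)|,|I|)$ by $(3,5,1)$, $(4,7,2)$ and $(3,6,2)$ respectively. Start from $K_4$ with $|I|=1$. Operations 1 and 2 preserve the equation $2|E(G)|=3n+|I|-1$, so they yield graphs with equality in Theorem~\ref{Main}. Using them in suitable proportions gives every $x\in[\frac13,\frac12]$. Likewise, Operations 2 and 3 preserve $2|E(G)|=2n+3|I|+1$ and give every $x\in[\frac12,\frac23]$.

For odd $t\ge3$, match each side of $K_{t,t}$ to its own $t$-cycle. Toft~\cite{Toft} showed that this graph is $4$-critical. Apply Operation 2 to every vertex on one side of $K_{t,t}$. The result has $n=t^2+6t$, $|I|=t^2+t$ and $|E(G)|=3|I|+4t$. Operation 3 preserves the last equation, and applying it a suitable number of times gives every $x\in[\frac23,1]$ as $t\to\infty$.
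\end{proof}

\section{A Linear Improvement for $k\ge10$}

We now prove Theorem~\ref{Large}. The scheme of edge-additions, cloning and discharging is due to Kostochka and Yancey~\cite{KY1,KY3}. Our treatment of the Ore graphs arising in it draws on~\cite{KY3} and on Gould, Larsen and Postle~\cite{GLP}, who perturbed the potential by a clique packing number.

Let $q=k-1\ge9$. A \emph{coloring} is now a proper $q$-coloring, and a vertex is \emph{low} if it has degree $q$. Two vertices are \emph{twins} if they have the same closed neighborhood. We quote two facts. The first is from~\cite[Section 3]{GLP}. The second follows from the Main Lemma of~\cite{KR}; see~\cite[Section 2]{GLP}.

\begin{lemma}\label{Quoted}
\begin{enumerate}
\item[(a)] Let $W$ be $k$-Ore, and let $X$ be a single vertex or, if $W\ne K_k$, a clique of size $q$. Then $W-X$ contains $K_k$ minus an edge, or a clique of $q$ vertices that are low in $W$.
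\item[(b)] In a $k$-critical graph, if $L$ is an independent set of low vertices and $M$ is a set of vertices of degree $q+1$, then $e(L,M)\le|L|+2|M|$.
\end{enumerate}
\end{lemma}

A \emph{quasi-edge} is a colorable graph with two nonadjacent \emph{ends} that differ in every coloring. Its other vertices form its \emph{interior}. An Ore-composition replaces an edge by a quasi-edge. So by induction, every $k$-Ore graph arises from a complete graph on a set of $k$ vertices, its \emph{frame}, by replacing some edges by quasi-edges with disjoint interiors.

Also, an Ore-composition has independence number at most $\alpha(G_1)+\alpha(G_2)$: if an independent set contains both $x$ and $y$, count $x$ in $G_1$ and $z$ in $G_2$. So a $k$-Ore graph on $n$ vertices has $\alpha\le(n-1)/q$.

\subsection{Potential and Critical Extensions}

Put $a=q+1-2/q$, $\theta=a-2$, $\eps=1/q^2$, $\eta=1/q$ and $m=\lfloor(q-1)/2\rfloor\ge4$. Theorem~\ref{KY} says that $an-2|E(G)|\le\theta$. Given an independent set $I$, we now define
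$$p(R)=a|R|-2e(R)+\eps\Big(|R\cap I|-\frac{|R|-1}{q}\Big).$$
Then $k$-Ore graphs have potential at most $\theta$. We show that all other $k$-critical graphs have potential at most $\theta-\eta$, which implies Theorem~\ref{Large}.

Choose a counterexample $(G,I)$, with vertex set $V$, having the fewest vertices and then the fewest edges. Subject to this, maximize the number of vertices in twin classes that meet $I$, and then the number of pairs of twins. Thus $p(V)>\theta-\eta$. Any $k$-critical graph that precedes $G$ in this order has potential at most $\theta$, and is $k$-Ore if its potential exceeds $\theta-\eta$.

Call $R\subsetneq V$ \emph{large} if $|R|>q$. Given a coloring of a large set $R$, identify each color class to a vertex and make these vertices a clique. The result has a $k$-critical subgraph $W$, which meets the clique in a nonempty set $X$. The \emph{extension} $R'=R\cup(V(W)\sm X)$ properly contains $R$. Using the independent set $V(W)\cap(I\sm R)$ in $W$, we have
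\begin{equation}\label{ext2}
p(R')=p(R)+p(W)-p(X)-2\ell,
\end{equation}
where $p(X)$ is the potential of a clique on $X$ with no vertex in $I$, and $\ell=e(R')-e(R)-|E(W)|+\binom{|X|}2\ge0$. Here $p(X)=a$ if $|X|=1$, $p(X)\ge2q-1$ if $1<|X|<q$, and $p(X)\ge2q-2-\eps$ if $|X|=q$. In particular, $p(R')\le p(R)-2$.

The \emph{cut edges} of $R$ are the edges from $R$ to $V\sm R$. A coloring of $R$ is \emph{$h$-spread} if each color class misses at least $h$ cut edges. If such a coloring gives $R'=V$ and $|X|=1$, then $\ell\ge h$. So if every large set has an $h$-spread coloring, then repeated extension gives
\begin{equation}\label{lb}
p(R)>\min\{a+2h,\ 2q-2-\eps\}-\eta\qquad\text{for all large }R.
\end{equation}

\subsection{Edge-Additions}

An \emph{addition of size $i$} is a $k$-critical graph on a proper subset of $V$ with exactly $i$ edges not in $G$. There is none of size $0$.

\begin{lemma}\label{OreExt}
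Suppose there is no addition of size $1$. If an extension has $R'=V$ and $\ell<q$, and $W$ and $X$ satisfy the hypothesis of Lemma~\ref{Quoted}(a), then there is an addition of size at most $\ell$.
\end{lemma}
\begin{proof}
As $G$ does not contain $K_k$ minus an edge, $W-X$ has a clique $Q$ of $q$ vertices that are low in $W$. At least $q-\ell$ of them are low in $G$. If two of these, $u$ and $v$, had distinct neighbors $u'$ and $v'$ outside $Q$, then a coloring of $G-u-v+u'v'$ would extend to $G$. So they all have the same neighbor outside $Q$. Joining it to the rest of $Q$ creates $K_k$.
\end{proof}

\begin{lemma}\label{Ends}
Suppose $2\le i\le m$ and there is no addition of size less than $i$. Then every large set $R$ has $2i+1$ cut edges whose ends $r_1,\dots,r_{2i+1}$ in $R$ satisfy $r_s\ne r_t$ whenever $t-s\ge i$.
\end{lemma}
\begin{proof}
There are at least $q\ge2i+1$ cut edges. If $\partial R=\{u,v\}$, we could color both sides of this separation with $uv$ added and combine the colorings. So $|\partial R|\ge3$.

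Suppose some $u\in R$ meets all cut edges except $x_1z_1,\dots,x_sz_s$, where $x_j\in R$ and $s\le i$. Color $G[R]$ so that $x_2,\dots,x_s$ differ from $u$, and color $G[(V\sm R)+u]$ so that $z_1$ differs from $u$. Permute the colors of the second coloring at random, subject to agreeing with the first at $u$. Each $x_jz_j$ is monochromatic with probability at most $1/(q-1)$. As $s<q-1$, some permutation gives a coloring of $G$, a contradiction.

So each vertex of $R$ misses at least $i+1$ cut edges. These facts allow us to choose $2i+1$ cut edges with at most $i$ at any vertex of $R$. List them so that edges with the same end in $R$ are consecutive.
\end{proof}

\begin{lemma}\label{Add}
There is no addition of size at most $m$.
\end{lemma}
\begin{proof}
Suppose there is. Choose one, $K$, of least size $i$ and then with $R=V(K)$ smallest. Dropping at most $i$ vertices from $I\cap R$ makes it independent in $K$. So
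$$p(R)\le\theta+2i+i\eps\le a+2(i-1)+\eta/2.$$
Every large set has an $(i-1)$-spread coloring. This is trivial if $i=1$. Otherwise use Lemma~\ref{Ends} and add the edges $r_sr_{s+i}$ for $s<i$.

Note that $a+2(i-1)\le2q-2-2\eta$. By \eqref{lb}, every extension of $R$ therefore equals $V$. By \eqref{ext2}, it satisfies $p(X)+2\ell<a+2(i-1)+3\eta/2$, so $|X|=1$ and $\ell\le i-1$. In particular, $R$ has no $i$-spread coloring.

Suppose $i=1$. Then $\partial R$ is monochromatic in every coloring of $R$. Choose distinct $u,v\in\partial R$, not both in $I$ if possible. By the choice of $R$, we may take $K$ to be a spanning subgraph of $G[R]+uv$. Say it omits $j$ edges. Let $W$ come from any extension of $R$. If $u,v\in I$, then $\partial R\subseteq I$; in this case we drop $v$ from the independent set of $K$ and add the vertex of $X$ to that of $W$. In either case $p(V)=p(K)+p(W)-\theta-2j$. Hence $j=0$, and both $K$ and $W$ are $k$-Ore. But then $G$ attains equality in Theorem~\ref{KY} and so is $k$-Ore, a contradiction.

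So $i\ge2$. Extend $R$ using an $(i-1)$-spread coloring, so that $\ell=i-1$. By Lemma~\ref{OreExt}, $W$ is not $k$-Ore. Thus $p(W)<p(V)$, and \eqref{ext2} gives $p(R)>\theta+2i$.

Take $r_1,\dots,r_{2i+1}$ from Lemma~\ref{Ends}, and let $F=\{r_sr_{s+i}:1\le s\le i\}$. A coloring of $G[R]+F$ would be $i$-spread. So by the choice of $i$ and $R$, the set $F$ consists of $i$ new edges, and we may take $K$ to be a spanning subgraph of $G[R]+F$ containing $F$. If $K$ omits $j$ edges, then $p(K)\ge p(R)-2i-i\eps+2j>\theta-\eta+2j$. Hence $K=G[R]+F$ and $K$ is $k$-Ore.

Fix a frame of $K$. None of its quasi-edges contains an edge of $F$, as otherwise replacing that quasi-edge by an edge would yield an addition of size at most $i$ on fewer vertices. So $r_1r_{i+1}$ is an edge between frame vertices. Give $r_1$ and $r_{i+1}$ color $1$, and give the other frame vertices the remaining $q-1$ colors.

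This extends to $K-r_1r_{i+1}$ so that $w=r_{2i+1}$ does not have color $1$. Indeed, suppose $w$ is interior to a quasi-edge. If one end has color $1$, color the quasi-edge with an edge from that end to $w$ added; this is possible as $i\ge2$. Otherwise permute the colors not used on the ends. The resulting coloring of $R$ is $i$-spread, a contradiction.
\end{proof}

\begin{lemma}\label{Gap2}
If $2\le|R|\le|V|-2$, then $p(R)\ge2q-2-\eps$.
\end{lemma}
\begin{proof}
If $|R|\le q$, compare $R$ with a clique. So suppose $R$ is large and $p(R)<2q-2-\eps$. By Lemmas~\ref{Ends} and~\ref{Add}, every large set has an $m$-spread coloring. Extend $R$ using such a coloring. As $a+2m\ge2q-1-2/q$, it follows from \eqref{ext2} and \eqref{lb} that $R'=V$, $|X|=q$, $\ell=0$ and $p(W)>p(V)$. So $W$ is $k$-Ore and $X$ is a clique of $W$. Also $W\ne K_k$, since $|V\sm R|\ge2$. Lemma~\ref{OreExt} now gives an addition of size $0$, a contradiction.
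\end{proof}

\subsection{Cloning and Discharging}

Give each vertex $v$ the charge $d(v)-a$. Each vertex of degree at least $q+2$ keeps $\eps$ and shares the rest equally among its low neighbors, if it has any. Call a low vertex \emph{rich} if it receives at least $1$ and has at most one low neighbor that is not its twin.

\begin{lemma}\label{Clone}
Let $x$ be low with twin class $T$, and let $y\in N(x)\sm T$ satisfy $d(y)<q+|T|$. If $y$ is low, with twin class $T'$, assume also that either $T$ meets $I$, or $T\cup T'$ misses $I$ and $|T|\ge|T'|$. Then $x$ is rich.
\end{lemma}
\begin{proof}
Form $G'$ from $G-y$ by adding a twin $x'$ of $x$. Given a coloring of $G'$, we could color $y$ differently from its neighbors outside $T$, and then color $T$ from the $|T|+1$ colors on $T+x'$. So $G'$ has a $k$-critical subgraph $K$. It contains $x'$ and all neighbors of $x'$.

Suppose $K$ is spanning. If $|E(K)|<|E(G)|$, then $p(K)\ge p(V)+2-\eps>\theta$, which is impossible. Otherwise $K=G'$, $y$ is low and $y\notin I$. Then $p(K)=p(V)$, and $K$ is not $k$-Ore by Theorem~\ref{KY}. Twins other than $y$ remain twins in $G'$. So by our assumption on $T$ and $T'$, the pair $(G',I)$ contradicts the choice of $(G,I)$.

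Thus Lemma~\ref{Gap2} applies to $R=V(K)-x'$. It gives $p(K)\ge p(R)+a-2q-\eps\ge\theta-2\eps$, so $K$ is $k$-Ore. Let $Q$ be a frame of $K$. If $x'$ were interior to a quasi-edge, then replacing that quasi-edge by an edge would yield an addition of size at most $1$. So $x'\in Q$, and $x\in Q$ by symmetry. As $x$ and $x'$ are twins in $K$, neither is an end of a quasi-edge. Hence $Q-x'=N_G[x]-y$.

For $w\in Q\sm\{x,x'\}$, let $s$ be the number of quasi-edges ending at $w$, and let $o=|N_G(w)\sm Q|$. Then $d(w)\ge q-1-s+o$. We use Lemma~\ref{Add} three times.
\begin{itemize}
\item If a quasi-edge $B$ has ends $w$ and $w'$, then joining $w'$ to $N_B(w)$ makes $B-w$ uncolorable. So $o\ge s(m+1)$.
\item If $wy\notin E(G)$, then joining $y$ to $N_G(w)\sm Q$ makes $G-x$ uncolorable. Indeed, in a coloring, either the color of $y$ appears on $N(x)-y$ or we can recolor $w$ with it, and then $x$ can be colored. So $o\ge m+1$.
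\item Joining $y$ to all of $Q-x'$ creates a copy of $K$. So at least $m+1$ vertices of $Q-x'$ are not adjacent to $y$. In particular, $|T|\le q-m-1\le m+1$.
\end{itemize}
If $s\ge1$ or $wy\notin E(G)$, then $o\ge5$ and $o\ge5s$, so $o-s-2\ge2o/5\ge2$ and $d(w)\ge q+3$. Hence every low vertex of $Q-x'$ lies in $T$. A vertex $w$ not adjacent to $y$ therefore shares at least $o-s-2\ge2o/5$ among at most $o+|T|\le2o$ low neighbors. So $x$ receives at least $(m+1)/5\ge1$, and its only possible low neighbor outside $T$ is $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Large}]
By Lemma~\ref{Clone}, of any two adjacent low vertices that are not twins, one is rich. So the set $L$ of low vertices that are not rich and have no twin is independent. Let $M$ be the set of vertices of degree $q+1$. Put $r=1/q-\eps/2$, so that
\begin{equation}\label{r}
2/q-2r=\eps\qquad\text{and}\qquad -1+2/q+(q-1)r\ge\eps.
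\end{equation}
A vertex of degree $d\ge q+2$ sends each low neighbor at least $(d-a-\eps)/d\ge r$. Now let each rich vertex send $r$ to its neighbor in $L$, if it has one. It retains at least $2/q-r\ge\eps$.

Suppose $x$ is low and not rich, with a twin class of size $t\ge2$. It has no low neighbor outside its class, as such a neighbor would be rich and yet adjacent to the whole class. By Lemma~\ref{Clone}, its other $q+1-t$ neighbors have degree at least $q+t$. By Lemma~\ref{Add}, $t\le q-2$. If $t=2$, then $x$ receives at least $(q-1)r$. If $3\le t\le q-2$, then it receives at least $(q+1-t)(t-1)/(q+t)\ge1$. Either way it ends with at least $\eps$.

By Lemma~\ref{Quoted}(b), the vertices of $L$ together receive at least
$$r\big(q|L|-e(L,M)\big)\ge r\big((q-1)|L|-2|M|\big).$$
By \eqref{r}, the set $L\cup M$ thus ends with total charge at least $\eps|L\cup M|$. Summing over all vertices gives $2|E(G)|-a|V|\ge\eps|V|$. So $p(V)\le0$, a contradiction.
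\end{proof}

\section{Open Questions}

Our results leave Postle's question open for $5\le k\le9$. Moreover, we do not expect the coefficient in Theorem~\ref{Large} to be optimal. The natural extension of Theorem~\ref{Main} has coefficient $(k-3)/2$, and we have not been able to prove it for any $k\ge5$.

\begin{question}
Does every $k$-critical graph $G$ on $n$ vertices satisfy
$$2|E(G)|\ge(k-1)n+(k-3)(\alpha(G)-1)?$$
\end{question}

Equality holds for $k$-Ore graphs. It also holds for the graphs obtained from $K_k$ by repeating Operation 2 with a clique of size $k-2$ in place of the edge $st$. By Theorem~\ref{KR}, the inequality is true whenever $\alpha(G)\ge(n-k+2)/2$.

\begin{question}
Which graphs attain equality in Theorem~\ref{Main}?
\end{question}

A $4$-critical graph with $(5n-1)/3$ edges has $n\equiv2\pmod3$, so $\alpha(G)\ge(n+1)/3$ and equality holds. An answer would therefore also describe these graphs, whose structure is the other question raised in~\cite{Postle}.

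\end{document}
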